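# A simpler proof of the cuspidality criterion for the exterior square on GL(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgari and Raghuram determined when the exterior square of a cuspidal representation of $\mathrm{GL}_4$ is cuspidal. Their proof applies the Langlands–Shahidi method to three groups and quotes automorphic descent to three others. We replace the first ingredient by one identity between Satake parameters and a count of Rankin–Selberg poles. Quadratic base change then reduces the second ingredient to its two split cases, which we prove directly.

## 1. Introduction

Let $F$ be a number field with adèle ring $\mathbb A$. As in [AR], a transfer is a matching of Satake parameters at almost all places. For a cuspidal representation $\Pi$ of $\mathrm{GL}_4(\mathbb A)$, Kim [K] constructed the isobaric representation $\wedge^2\Pi$ of $\mathrm{GL}_6(\mathbb A)$.

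**Theorem.** *Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{GL}_4(\mathbb A)$ with central character $\omega$. The following are equivalent.*

**(i)** *$\wedge^2\Pi$ is not cuspidal.*

**(ii)** *$\Pi$ is one of the following, where $E/F$ denotes a quadratic extension:*

- (a) *a tensor product $\pi_1\boxtimes\pi_2$ of cuspidal representations of $\mathrm{GL}_2(\mathbb A)$;*
- (b) *the Asai transfer $\mathrm{As}(\pi)$ of a dihedral cuspidal representation of $\mathrm{GL}_2(\mathbb A_E)$;*
- (c) *the transfer of a cuspidal representation $\pi$ of $\mathrm{GSp}_4(\mathbb A)$;*
- (d) *the automorphic induction $\mathrm I(\pi)$ of a cuspidal representation of $\mathrm{GL}_2(\mathbb A_E)$.*

**(iii)** *One of the following holds:*

- (α) *$\Pi\cong\Pi^\vee\otimes\chi$ for a Hecke character $\chi$, and $\Pi$ is not the Asai transfer of a nondihedral cuspidal representation;*
- (β) *$\Pi\cong\Pi\otimes\eta$ for a Hecke character $\eta\neq1$.*

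**(iv)** *Either* (β) *holds, or $\Pi\cong\Pi^\vee\otimes\chi$ for a Hecke character $\chi$ with $\chi^2=\omega$.*

*The equivalence remains true if $\pi$ in* (c) *is required to be globally generic.*

### Previous work

The equivalence of (i)–(iii) is the theorem of Asgari and Raghuram [AR, Theorem 1.1], and theirs is the only proof I know of.

For (i)⇒(iii) they apply the Langlands–Shahidi method to $\mathrm{GL}_n\times\mathrm{GSpin}_6\subset\mathrm{GSpin}_{2n+6}$ with $n=1,2,3$. They also use the cuspidality criterion for the Asai transfer.

For (iii)⇒(ii) they quote descent to $\mathrm{GSp}_4$ (Jacquet, Piatetski-Shapiro and Shalika; see [GT]) and descent to the split and nonsplit forms of $\mathrm{GSpin}_4$. The latter was supplied by the memoir of Hundley and Sayag [HS], which extends the work of Ginzburg, Rallis and Soudry [GRS]. Essentially self-dual representations of $\mathrm{GL}_4$ have also been studied with the trace formula by Gee and Taïbi [GeT].

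### What is new

1. The Langlands–Shahidi analysis is replaced by the short pole count of Section 3. This gives the sharper conclusion (iv).
2. Condition (iv) accounts for the Asai exception (Section 4). Neither nonsplit descent nor the Asai cuspidality criterion is needed.
3. The remaining descent statement, Proposition B, is proved in Section 5. Only split groups and one type of unramified parameter arise. Cuspidality of the descent follows from strong multiplicity one, so the vanishing theorems and constant-term formulas for the tower of descents in [GRS, HS] are not needed.

A reader who accepts descent as a quoted result, as [AR] does, can stop after Section 4. Section 5 replaces that quotation.

Several ideas are borrowed. Pole counting is a standard way to study isobaric decompositions; see [R1], and [W] for an application to $\wedge^2\Pi$ that builds on [AR]. Condition (iv) is the automorphic form of Kable's criterion for abstract representations [AR, §6.4]. The construction in Section 5 is that of [GRS]. We organise its root exchanges by deforming a grading, as in [GGS], and we use the metaplectic cover as in [GRS, JLS].

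## 2. Tools

All conditions of the theorem are stable under twisting, so we assume that $\Pi$ is unitary. Put $\Sigma=\wedge^2\Pi$. We write $\sigma\eta$ for $\sigma\otimes\eta$, $\omega_\sigma$ for the central character of $\sigma$, and $\sigma_v$ for its multiset of Satake parameters. A *constituent* of an isobaric representation is cuspidal. A *summand* is an isobaric sum of some of its constituents. The letter $S$ denotes a sufficiently large finite set of places.

We use the following results on general linear groups, all of which also underlie [AR].

**(F1)** [JS, Sh] An isobaric representation is determined by almost all its Satake parameters. For unitary cuspidal $\sigma,\tau$, the function $L^S(s,\sigma\times\tau)$ is meromorphic, and is finite and nonzero for $s>1$. At $s=1$ it has a simple pole if $\tau\cong\sigma^\vee$, and is finite and nonzero otherwise.

**(F2)** [K, Theorem A] The exterior square of a unitary cuspidal representation of $\mathrm{GL}_4$ is an isobaric sum of unitary cuspidal representations.

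**(F3)** [AC, Chapter 3] Let $E/F$ be quadratic, with character $\varepsilon$ and nontrivial automorphism $\gamma$.

- Let $\sigma$ be cuspidal over $F$. If $\sigma\not\cong\sigma\varepsilon$, its base change $\sigma_E$ is cuspidal. Otherwise $\sigma=\mathrm I(\rho)$ and $\sigma_E=\rho\boxplus\rho^\gamma$ with $\rho$ cuspidal.
- Let $\rho$ be cuspidal over $E$. If $\rho\not\cong\rho^\gamma$, then $\mathrm I(\rho)$ is cuspidal. Otherwise $\rho$ is the base change of exactly two isobaric representations $\sigma$ and $\sigma\varepsilon$. Both are cuspidal, and $\mathrm I(\rho)=\sigma\boxplus\sigma\varepsilon$.

**(F4)** [GJ, R1, R2, Kr] For cuspidal representations of $\mathrm{GL}_2$, the transfers $\mathrm{Ad}$, $\boxtimes$ and $\mathrm{As}$ exist as isobaric representations. The representation $\mathrm{Ad}\,\pi$ is cuspidal if and only if $\pi$ is not dihedral, and it determines $\pi$ up to twist.

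Comparing Satake parameters gives the well-known identities

$$\wedge^2(\pi_1\boxtimes\pi_2)=(\mathrm{Ad}\,\pi_1\boxplus\mathrm{Ad}\,\pi_2)\,\omega_{\pi_1}\omega_{\pi_2},\tag{1}$$

$$\wedge^2\mathrm{As}(\pi)=\mathrm I(\mathrm{Ad}\,\pi\otimes\omega_\pi\omega_\pi^\gamma),\tag{2}$$

$$\wedge^2\mathrm I(\pi)=\mathrm{As}(\pi)\varepsilon\boxplus\mathrm I(\omega_\pi),\tag{3}$$

$$\mathrm{As}(\pi)\cong\mathrm{As}(\pi)^\vee\chi,\qquad\omega_{\mathrm{As}(\pi)}=\chi^2\varepsilon,\qquad\text{where }\chi=\omega_\pi|_{\mathbb A^\times}.\tag{4}$$

To check (2)–(4), note that at a split place $\mathrm{As}$ and $\mathrm I$ are the tensor product and the direct sum. At an inert place where $\pi$ has parameters $\{a,b\}$, they have parameters $\{a,b,\pm\sqrt{ab}\}$ and $\{\pm\sqrt a,\pm\sqrt b\}$.

We also need an elementary remark.

**(P)** *If a multiset of $n$ nonzero complex numbers is stable under inversion and has product $1$, then $-1$ has even multiplicity, and the multiplicity of $1$ is congruent to $n$ modulo $2$.*

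This holds because the entries other than $\pm1$ cancel in pairs.

Say that a Hecke character $\chi$ **pairs** $\Pi$ if, for almost all $v$,

$$\Pi_v=\{a,\ b,\ \chi_v/a,\ \chi_v/b\}\quad\text{for some }a,b.$$

This is equivalent to the two conditions $\Pi\cong\Pi^\vee\chi$ and $\chi^2=\omega$. One direction is (F1), and the other is (P) applied to $\Pi_v/\sqrt{\chi_v}$.

## 3. The pole count

**Proposition A.**

1. *Conditions* (β) *and* (d) *are each equivalent to $\Sigma$ having a summand of degree $2$.*
2. *If $\Sigma$ is not cuspidal and has no summand of degree $2$, then some character pairs $\Pi$.*

*Proof.* For a family $V$ of Satake parameters, let $p(V)$ be the order of the pole of $L^S(s,V)$ at $s=1$, counted negatively for a zero. It is additive in $V$.

Let $\sigma,\tau$ be isobaric sums of unitary cuspidal representations, and let $\eta$ be a unitary character. Then $p(\sigma\otimes\tau)\ge0$ by (F1). Also $p(\eta\otimes\wedge^2\tau)\ge0$ if $\deg\tau\le4$. Indeed, expanding $\wedge^2$ of a sum reduces this to cuspidal $\tau$. In degrees $1,2,3$, the family $\wedge^2\tau$ is then $0$, $\omega_\tau$, $\tau^\vee\omega_\tau$ respectively, and in degree $4$ we use (F2).

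For a four-dimensional representation $V$, listing weights gives

$$V\otimes V^\vee=1\oplus\big(\wedge^2(\wedge^2V)\otimes(\det V)^{-1}\big).$$

This is the isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$. If $\Sigma=\sigma\boxplus\tau$ with both degrees at most $4$, we obtain

$$p(\Pi\eta\otimes\Pi^\vee)=p(\eta)+p(\eta\omega^{-1}\otimes\wedge^2\sigma)+p(\eta\omega^{-1}\otimes\sigma\otimes\tau)+p(\eta\omega^{-1}\otimes\wedge^2\tau).\tag{5}$$

The left side is at most $1$, and every term on the right is nonnegative.

*Part 1.* If $\deg\sigma=2$, take $\eta=\omega/\omega_\sigma$. The second term on the right of (5) is $1$. Hence $\Pi\eta\cong\Pi$ and $p(\eta)=0$, so $\eta\ne1$. This is (β).

If (β) holds, central characters give $\eta^4=1$. So $\eta$ or $\eta^2$ is a nontrivial quadratic self-twist, and (F3) gives (d). Finally, (d) gives a summand of degree $2$ by (3).

*Part 2.* Here $\Sigma=\sigma\boxplus\tau$ with $\sigma,\tau$ cuspidal of degrees $(1,5)$ or $(3,3)$. Since $\Sigma\cong\Sigma^\vee\omega$, the representation $\sigma^\vee\omega$ is $\sigma$ or $\tau$. If it were $\tau$, the degrees would be $(3,3)$, and for $\eta=1$ the first and third terms on the right of (5) would both be $1$. Therefore $\sigma\cong\sigma^\vee\omega$.

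Let $d=\deg\sigma$, which is odd. Then $\omega_\sigma^2=\omega^d$, so $\chi=\omega_\sigma\omega^{(1-d)/2}$ satisfies $\chi^2=\omega$ and $\chi^d=\omega_\sigma$. Thus $\sigma\chi^{-1}$ is self-dual with trivial central character. By (P), $\chi_v\in\sigma_v\subset\wedge^2\Pi_v$. So two of the four parameters of $\Pi_v$ have product $\chi_v$. The other two have product $\omega_v/\chi_v=\chi_v$. ∎

## 4. Proof of the theorem

The next statement holds over every number field. It is proved in Section 5.

**Proposition B.** *Suppose that $\chi$ pairs $\Pi$.*

1. *If $\chi$ is a constituent of $\Sigma$, then $\Pi$ is the transfer of a globally generic cuspidal representation of $\mathrm{GSp}_4(\mathbb A)$.*
2. *Otherwise $\Pi=\pi_1\boxtimes\pi_2$ with $\pi_1,\pi_2$ cuspidal.*

**(i)⇒(iv).** This is Proposition A.

**(iv)⇒(i) and (ii).** If (β) holds, apply Proposition A. If $\chi$ pairs $\Pi$, apply Proposition B. In its second case, $\Sigma$ is noncuspidal by (1). Note that (c) is obtained with a globally generic $\pi$.

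**(ii)⇒(i).** In cases (a) and (d), use (1) and (3). In case (b), $\mathrm{Ad}\,\pi$ is not cuspidal, so use (2). In case (c), whether or not $\pi$ is generic, its Satake parameters lie in $\mathrm{GSp}_4(\mathbb C)$ and have similitude $\omega_{\pi,v}$. So $\omega_\pi$ pairs $\Pi$, which gives (iv) and hence (i).

Thus (i), (ii) and (iv) are equivalent. Their equivalence with (iii) follows at once from the next lemma.

**Lemma C.** *Suppose that $\Pi\cong\Pi^\vee\chi$. Then $\Sigma$ is cuspidal if and only if $\Pi=\mathrm{As}(\pi)$ for a nondihedral cuspidal $\pi$.*

*Proof.* We use twice that $\chi$ is unique when there is no nontrivial self-twist.

Let $\Pi=\mathrm{As}(\pi)$ with $\pi$ nondihedral. By (2), (F4) and (F3), every constituent of $\Sigma$ has degree $3$ or $6$. By Proposition A, $\Pi$ has no nontrivial self-twist. So $\chi$ is the character in (4), and $\omega=\chi^2\varepsilon\neq\chi^2$. Thus (iv) fails, and $\Sigma$ is cuspidal.

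Conversely, let $\Sigma$ be cuspidal, so that (iv) fails. Central characters give $\omega^2=\chi^4$, so $\varepsilon=\omega\chi^{-2}$ has order exactly $2$. Let $E$ be its quadratic field. Then $\Pi_E$ is cuspidal, and $\chi_E$ pairs it.

By (F3), $\wedge^2\Pi_E=\Sigma_E$ is either cuspidal or of the form $\rho\boxplus\rho^\gamma$ with $\rho$ cuspidal of degree $3$. Propositions A and B over $E$ show that $\Pi_E$ has no nontrivial self-twist and that $\Pi_E=\pi_1\boxtimes\pi_2$. By uniqueness, $\omega_{\pi_1}\omega_{\pi_2}=\chi_E$, which is $\gamma$-invariant. Comparison with (1) shows that $\mathrm{Ad}\,\pi_2\cong\mathrm{Ad}\,\pi_1^\gamma$ and that this representation is cuspidal.

By (F4), $\pi_1$ is nondihedral and $\pi_2=\pi_1^\gamma\nu$ for a Hecke character $\nu$ of $E$. Hence

$$\Pi_E=\mathrm{As}(\pi_1)_E\otimes\nu .$$

Applying $\gamma$ shows that $\nu^\gamma/\nu$ is a self-twist of $\Pi_E$, so $\nu^\gamma=\nu$. By (F3), applied first to $\nu$ and then to $\Pi_E$, we get $\Pi=\mathrm{As}(\pi_1)\xi$ for a Hecke character $\xi$ of $F$. Extend $\xi$ to a character $\tilde\xi$ of $\mathbb A_E^\times/E^\times$. Then $\Pi=\mathrm{As}(\pi_1\tilde\xi)$. ∎

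## 5. Proof of Proposition B

We take a Fourier coefficient of a residual Eisenstein series, show that it is nonzero, and compute its Satake parameters.

### 5.1 The residual representation

Put $(m,r)=(8,\wedge^2)$ in case 1 and $(m,r)=(9,\mathrm{Sym}^2)$ in case 2. Let $\Lambda(s)=L^S(s,\Pi,r\otimes\chi^{-1})$. By (F1) and the factorisation

$$L^S(s,\Pi\times\Pi^\vee)=L^S(s,\Sigma\chi^{-1})\,L^S(s,\Pi,\mathrm{Sym}^2\otimes\chi^{-1}),$$

in both cases $\Lambda$ has a pole at $1$ and is finite and nonzero at $2$.

Let $W$ be the quadratic space with basis $e_{\pm1},\dots,e_{\pm4}$, together with $e_0$ if $m=9$, where $(e_i,e_j)=\delta_{i,-j}$. Let $G=\mathrm{GSpin}(W)$, a central extension of $\mathrm{SO}(W)$ by $\mathrm{GL}_1$. Unipotent subgroups of $\mathrm{SO}(W)$ lift uniquely to $G$. We describe them through

$$\mathfrak{so}(W)=\wedge^2W,\qquad(x\wedge y)z=(y,z)x-(x,z)y .$$

Each factor $\mathrm{GL}_n$ of a Levi subgroup of $\mathrm{SO}(W)$ has a unique lift on which the spinor norm is the determinant, and we always use this lift. Write $(\mu_1,\dots,\mu_n;\chi_v)$ for an unramified character of the torus of a split GSpin group, with $\chi_v$ on the central $\mathrm{GL}_1$. Its Satake parameter has eigenvalues $\mu_i,\chi_v/\mu_i$, and sign changes in the Weyl group act by $\mu_i\mapsto\chi_v/\mu_i$ [AS, §2].

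Let $P$ be the stabiliser of $\langle e_1,\dots,e_4\rangle$, with Levi subgroup $\mathrm{GL}_4\times\mathrm{GL}_1$. Form the Eisenstein series induced from $\Pi|\det|^s\otimes\chi$. Their constant terms along $P$ are $f_s+M(s)f_s$, and those along the other proper standard parabolics vanish.

By the Gindikin–Karpelevich formula, $M(s)$ is $\Lambda(2s)/\Lambda(2s+1)$ times a finite product of local intertwining operators. None of these vanishes identically at $s=\frac12$, as sections supported in the open cell show. So the Eisenstein series have a pole at $s=\frac12$. The residues are square-integrable modulo the centre and orthogonal to cusp forms [MW, I.4.11, IV.3].

Let $\mathcal E$ be the space of smooth vectors of an irreducible summand of the space of residues. We need two properties.

**(E1)** The constant term of $\mathcal E$ along $P$ is nonzero. It is cuspidal on $\mathrm{GL}_4$, so it has a nonzero Whittaker coefficient there.

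**(E2)** For almost all $v$, write $\Pi_v=\{\mu_1,\mu_2,\chi_v/\mu_1,\chi_v/\mu_2\}$. Then $\mathcal E_v$ is a subquotient of

$$I_v=\mathrm{Ind}_Q^G(\mu_1\circ\det\otimes\,\mu_2\circ\det\otimes\,\chi_v),$$

where $Q$ stabilises the flag $\langle e_1,e_2\rangle\subset\langle e_1,\dots,e_4\rangle$ and induction is normalised. Indeed, two sign changes and a permutation carry the parameter of $\Pi_v|\det|^{1/2}\otimes\chi_v$ to $(\mu_1|\cdot|^{\pm1/2},\mu_2|\cdot|^{\pm1/2};\chi_v)$.

### 5.2 A nonzero Fourier coefficient

Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$. Let $C=\exp\mathfrak c$ be a unipotent $F$-subgroup, and let $\lambda$ be a linear form on $\mathfrak c$ that kills $[\mathfrak c,\mathfrak c]$. Put

$$\phi^{\mathfrak c,\lambda}(g)=\int_{C(F)\backslash C(\mathbb A)}\phi(ug)\,\psi(-\lambda(\log u))\,du .$$

Say that $(\mathfrak c,\lambda)$ *occurs* if this is nonzero for some $\phi\in\mathcal E$. Say that a nilpotent element $A$ *preserves* the pair if $[A,\mathfrak c]\subset\mathfrak c\cap\ker\lambda$. For a pair that occurs, we have three rules.

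- *Restriction.* Its restriction to any subalgebra occurs.
- *Expansion.* If $A\notin\mathfrak c$ preserves it, then some extension of $\lambda$ to $\mathfrak c+FA$ occurs. This is Fourier expansion on $F\backslash\mathbb A$.
- *Exchange.* Suppose also that $B$ preserves it, that $[A,B]\in\mathfrak c$, and that $\lambda([A,B])\ne0$. Then every extension to $\mathfrak c+FA$ occurs, because conjugation by $\exp(FB)$ permutes the extensions transitively.

The coefficient we want is the following. Let $\ell=m-7$. Choose mutually orthogonal hyperbolic pairs $x_i,x_i^*$ for $1\le i\le\ell$. Let $W_0$ be their orthogonal complement, and choose $w\in W_0$ with $(w,w)\neq0$. Put $x_{\ell+1}=w$ and

$$\mathfrak n=\sum_{i\le\ell}x_i\wedge\langle x_1,\dots,x_i\rangle^\perp,\qquad\lambda_w(x_i\wedge u)=(u,x_{i+1}).$$

Let $W'=W_0\cap w^\perp$. It has dimension $5$ if $m=8$ and dimension $4$ if $m=9$. The group $H=\mathrm{GSpin}(W')$ normalises $N=\exp\mathfrak n$ and fixes $\lambda_w$. So

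$$\mathcal D=\{\phi^{\mathfrak n,\lambda_w}|_{H(\mathbb A)}:\phi\in\mathcal E\}$$

is a right-invariant space of functions of uniform moderate growth on $H(F)\backslash H(\mathbb A)$.

**Lemma D.** *For some choice of the $x_i$ and $w$, the space $\mathcal D$ is nonzero. If $m=8$, the choice can be made so that $\mathcal D$ has a nonzero Whittaker coefficient.*

*Proof.* Define $\lambda$ on $\wedge^2W$ to be $1$ on $e_1\wedge e_{-2}$, $e_2\wedge e_{-3}$, $e_3\wedge e_{-4}$, and $0$ on the other basis vectors. For $0\le t\le5$, grade $W$, and hence $\wedge^2W$, by

$$\deg e_{\pm i}=\pm(5-2i+t)\quad(1\le i\le4),\qquad\deg e_0=0 .$$

Let $\mathfrak r_t\subset\wedge^2W$ be the part of degree $>1$. The form $\lambda$ is supported in degree $2$, so every element of degree $1$ preserves $(\mathfrak r_t,\lambda)$.

The algebra $\mathfrak r_5$ is spanned by all positive root vectors, so $(\mathfrak r_5,\lambda)$ occurs by (E1). As $t$ decreases to $0$, the only basis vectors that enter $\mathfrak r_t$ are the vectors $A$ in the table. The first row is absent if $m=8$.

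| $A$ enters just below | $A$ | $B$ | $\pm[A,B]$ |
|---|---|---|---|
| $t=2$ | $e_{-4}\wedge e_0$ | $e_3\wedge e_0$ | $e_3\wedge e_{-4}$ |
| $t=3/2$ | $e_{-4}\wedge e_{-3}$ | $e_2\wedge e_4$ | $e_2\wedge e_{-3}$ |
| $t=1/2$ | $e_{-4}\wedge e_{-2}$ | $e_1\wedge e_4$ | $e_1\wedge e_{-2}$ |

At the listed value of $t$, both $A$ and $B$ have degree $1$. By exchange and restriction, $(\mathfrak r_t,\lambda)$ occurs for all $t\in[0,5]$.

*The case $m=8$.* At $t=3/2$, choose instead the extension with value $1$ on $e_{-4}\wedge e_{-3}$. Put

$$x_1=e_{-4},\qquad x_1^*=e_4,\qquad w=e_3-e_{-3},\qquad w'=e_3+e_{-3}.$$

The algebra $\mathfrak u=\langle e_1\wedge e_{-2},\,e_2\wedge w',\,e_1\wedge w',\,e_1\wedge e_2\rangle$ is the Lie algebra of a maximal unipotent subgroup of $H$. Restrict our pair to

$$\mathfrak u+x_1\wedge\langle e_1,e_2,w,w'\rangle+F\,e_1\wedge w .$$

The form is generic on the first summand, equal to $\lambda_w$ on the second, and zero on the third.

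Apply exchange with $(A,B)=(x_1\wedge e_{-2},\,e_2\wedge w)$. Then discard $e_1\wedge w$ and apply exchange with $(A,B)=(x_1\wedge e_{-1},\,e_1\wedge w)$. Each time, extend the form by $0$ on $A$.

To check the hypotheses, note that both times $[A,B]=x_1\wedge w$, where the form is $-2$. The brackets of $A$ and $B$ with the current algebra lie in $\langle x_1\wedge e_1,\,x_1\wedge e_2,\,x_1\wedge w',\,e_1\wedge w,\,e_1\wedge e_2\rangle$ the first time, and in $x_1\wedge\langle e_1,e_{\pm2},w'\rangle$ the second time. The form vanishes on these spaces.

So $\mathfrak u+\mathfrak n$ occurs with a form that is generic on $\mathfrak u$ and equal to $\lambda_w$ on $\mathfrak n$, as required.

*The case $m=9$.* Take $t=0$. The degree-one vectors $e_2\wedge e_0$ and $e_{-3}\wedge e_0$ generate a Heisenberg group $\mathcal H$, whose centre $\mathcal Z$ corresponds to $e_2\wedge e_{-3}$. Let $\mathrm{SL}_2$ act by the same matrix on the basis $e_1,e_{-4}$ and on the basis $e_2,-e_{-3}$, and contragrediently on the dual planes. This action preserves the grading and $\lambda$. The upper unipotent subgroup $U$ corresponds to

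$$T=e_1\wedge e_4-e_2\wedge e_3 .$$

Thus each $f=\phi^{\mathfrak r_0,\lambda}$ is an automorphic function on the Jacobi group $\mathrm{SL}_2\ltimes\mathcal H$, with central character $\psi$. Let $f_0$ be its constant term along the root group $\mathcal V$ of $e_2\wedge e_0$.

We claim that some $f_0$ is not left $U(\mathbb A)$-invariant. Let $\Omega$ be the Weil representation on the Schwartz space of $\mathbb A$, in the model where evaluation at $0$ is invariant under $U(\mathbb A)$ and $\mathcal V(\mathbb A)$. Let $\theta_\Phi$ denote its theta functions. For $g$ in the metaplectic cover of $\mathrm{SL}_2(\mathbb A)$, unfolding gives

$$\Theta(g):=\int_{\mathcal H(F)\backslash\mathcal H(\mathbb A)}f(hg)\,\overline{\theta_\Phi(hg)}\,dh=\int_{\mathcal V(\mathbb A)\mathcal Z(\mathbb A)\backslash\mathcal H(\mathbb A)}f_0(hg)\,\overline{(\Omega(hg)\Phi)(0)}\,dh .$$

Theta functions are dense in $L^2(\mathcal H(F)\backslash\mathcal H(\mathbb A),\psi)$ (see [I, §1]), so some $\Theta$ is nonzero. If the claim failed, $\Theta$ would be left invariant under $U(\mathbb A)$ as well as under $\mathrm{SL}_2(F)$. These groups generate a subgroup containing the nontrivial element of the kernel of the cover, because the cover is nonsplit at a finite place. That element acts on $\Theta$ by $-1$, a contradiction.

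By the claim, $\lambda$ extends from $\mathfrak r_0+F\,e_2\wedge e_0$ to an occurring form with a value $a\neq0$ on $T$. Restrict to $\mathfrak r_{1/2}+FT$. Apply exchange with $A=e_1\wedge e_4$ and $B=e_{-4}\wedge e_{-2}$. These preserve the pair, since they have degree $1$ at $t=\frac12$ and $T$ fixes $\lambda$. Choose the extension with value $0$ on $e_1\wedge e_4$, and hence $-a$ on $e_2\wedge e_3$.

Put $x_i=e_i$ and $x_i^*=e_{-i}$ for $i=1,2$. Our algebra now contains every basis vector of $\mathfrak n$ except $e_2\wedge e_4$. Restrict to the span of these vectors and expand along $e_2\wedge e_4$. This is allowed because the form kills $[\mathfrak n,\mathfrak n]\subset e_1\wedge\langle e_2,W_0\rangle$. We find that $(\mathfrak n,\lambda_w)$ occurs for $w=e_3-ae_{-3}+ce_{-4}$ with some $c\in F$. Finally, $(w,w)=-2a\ne0$. ∎

### 5.3 The local parameters

Fix a choice as in Lemma D. In this subsection we work over $F_v$, with $v$ as in (E2). Let $J$ be the exact functor of $(N,\psi\circ\lambda_w)$-coinvariants.

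**Lemma E.** *If $J(I_v)\ne0$, then $W'$ contains an isotropic plane over $F_v$, and $J(I_v)$ has a filtration with at most two graded pieces, each a principal series of $H(F_v)$ with parameter $(\mu_1,\mu_2;\chi_v)$.*

*Proof.* The space $I_v$ consists of sections of a line bundle on the variety of isotropic flags $Y\subset Z$ of dimensions $2$ and $4$. If $m=8$, then $Z$ lies in a fixed one of the two families of Lagrangians. The stabiliser of a flag in $\mathfrak{so}(W)$ is

$$\mathfrak q=Y\wedge W+Z\wedge Y^\perp .$$

By the localisation principle [BZ, §6], only flags with $\lambda_w(\mathfrak n\cap\mathfrak q)=0$ contribute to $J(I_v)$. Take such a flag, and put $X=\langle x_1,\dots,x_\ell\rangle$.

First, there is $z'\in Z\cap x_1^\perp$ with $(z',x_2)=1$. Suppose not. If $m=8$, then $w=x_2\in(Z\cap x_1^\perp)^\perp=Z+X$. If $m=9$, the image of $Z\cap x_1^\perp$ in $x_1^\perp/\langle x_1\rangle$ is maximal isotropic, so some $x_2+cx_1$ lies in $Z$. Then $(x_2+cx_1)\wedge(Z+X)^\perp\subset\mathfrak n\cap\mathfrak q$, which again gives $w\in Z+X$. But every vector in $w+X$ is anisotropic, a contradiction.

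Since $\lambda_w(x_1\wedge z')=1$, we have $x_1\notin Y^\perp$. After translating by $N$, we may assume that $Y=\langle x_1^*,y\rangle$ with $y\perp x_1$. Then $x_1\wedge y\in\mathfrak n\cap\mathfrak q$, so $y\perp x_2$.

- If $m=8$, then $Z=\langle x_1^*\rangle\oplus Z_0$ with $Z_0$ Lagrangian in $W_0$. The plane $Z_0\cap W'=\langle y,z\rangle$ determines $Z_0$ within its family.
- If $m=9$, choose $z'$ for the translated flag, and translate further by $\exp(x_2\wedge W_0)$ to make $z'=x_2^*$. Then $Z=\langle x_1^*,x_2^*\rangle\oplus Z_0$ with $Z_0=\langle y,z\rangle\subset W_0$. As $x_2\in Y^\perp$, we have $x_2\wedge Z_0\subset\mathfrak n\cap\mathfrak q$, so $Z_0\subset W'$.

In both cases the flag is determined by the isotropic flag $\langle y\rangle\subset\langle y,z\rangle$ of $W'$. So at most two $NH$-orbits contribute.

Let $B_H\subset H$ be the Borel subgroup fixing $\langle y\rangle\subset\langle y,z\rangle$. The spaces $\langle y\rangle$ and $Z_0$ are the images of $Y\cap X^\perp$ and $Z\cap X^\perp$ in $X^\perp/X$, where $N$ acts trivially. Hence the stabiliser of $Y\subset Z$ in $NH$ is $B_H\exp(\mathfrak n\cap\mathfrak q)$.

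Integration over $\exp(\mathfrak n\cap\mathfrak q)\backslash N$ identifies the contribution of the orbit with the unnormalised induction from $B_H$ of

$$(\mu_1,\mu_2;\chi_v)\cdot\delta_Q^{1/2}\cdot\big|\det\mathrm{Ad}|_{\mathfrak n\cap\mathfrak q}\big|^{-1}.$$

Here $\delta_Q$ is the modulus character of the stabiliser of the flag, and we have used that $H$ preserves Haar measure on $N$. If an element of $B_H$ has eigenvalues $a_1,a_2$ on $\langle y\rangle$ and $\langle y,z\rangle/\langle y\rangle$, the factors are as follows.

| $m$ | basis of $\mathfrak n\cap\mathfrak q$ | $\delta_Q^{1/2}$ | product of the last two factors |
|---|---|---|---|
| $8$ | $x_1\wedge y$ | $\lvert a_1\rvert^{5/2}\lvert a_2\rvert^{1/2}$ | $\lvert a_1\rvert^{3/2}\lvert a_2\rvert^{1/2}$ |
| $9$ | $x_1\wedge y,\ x_2\wedge y,\ x_2\wedge z$ | $\lvert a_1\rvert^{3}\lvert a_2\rvert$ | $\lvert a_1\rvert$ |

In both cases the last column is $\delta_{B_H}^{1/2}$. ∎

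### 5.4 Conclusion

For almost all $v$, the $H(F_v)$-module $\mathcal D\neq0$ is a quotient of a sum of copies of $J(\mathcal E_v)$. By (E2), $J(\mathcal E_v)$ is a subquotient of $J(I_v)$.

*The group $H$ is split.* For $m=8$ this is clear from the choice of $w$. For $m=9$, the hyperplane $W'$ meets an isotropic plane of $W_0$, so it is the sum of a hyperbolic plane and a binary space. By Lemma E the binary space is isotropic at almost all places, and hence over $F$.

*The space $\mathcal D$ is cuspidal.* Choose a parabolic subgroup of $H$, possibly $H$ itself, that is minimal among those along which $\mathcal D$ has a nonzero constant term. Let $M$ be its Levi subgroup. The normalised constant terms form a nonzero invariant space $\mathcal D_M$ of cuspidal functions of uniform moderate growth on $M(F)\backslash M(\mathbb A)$.

For almost all $v$, the $M(F_v)$-module $\mathcal D_M$ is a quotient of a sum of copies of the Jacquet module of $J(\mathcal E_v)$. By Lemma E, this Jacquet module has finite length. Its irreducible subquotients belong to principal series whose parameters, viewed in $\mathrm{GL}_4(\mathbb C)$, have eigenvalues

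$$\{\mu_1,\mu_2,\chi_v/\mu_1,\chi_v/\mu_2\}=\Pi_v.$$

Fix one such place $v_0$, and let $A_M$ be the connected centre of $M$, a split torus. By finite length, $A_M(F_{v_0})$ has a nonzero eigenspace in $\mathcal D_M$. The quotient $A_M(\mathbb A)/A_M(F)A_M(F_{v_0})$ is compact. So Fourier expansion along it maps this eigenspace, nontrivially and equivariantly, to cuspidal functions on which $A_M(\mathbb A)$ acts by a character.

Such functions decrease rapidly modulo the centre [MW, I.2]. Up to a twist they therefore lie in the cuspidal $L^2$-spectrum, which is discrete. Projection gives a cuspidal representation $\tau$ of $M(\mathbb A)$ whose Satake parameters map to $\Pi_v$ for almost all $v$.

If $M\ne H$, then $M$ is $\mathrm{GL}_1^3$ or $\mathrm{GL}_2\times\mathrm{GL}_1$. The four-dimensional representation of its dual group is a sum of characters and twists of the standard representation of $\mathrm{GL}_2$. So $\Pi$ agrees almost everywhere with an isobaric sum of representations of degree at most $2$, contrary to (F1). Hence $M=H$.

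Thus $\mathcal D$ lies in the cuspidal spectrum of $H$, with the central $\mathrm{GL}_1$ acting by $\chi$. Every irreducible $\tau$ onto which $\mathcal D$ projects nontrivially transfers to $\Pi$.

If $m=8$, then $H=\mathrm{GSpin}_5\cong\mathrm{GSp}_4$. By Lemma D, one such $\tau$ is globally generic. This proves case 1.

If $m=9$, then

$$H=\mathrm{GSpin}_4\cong\{(g_1,g_2)\in\mathrm{GL}_2\times\mathrm{GL}_2:\det g_1=\det g_2\}.$$

Since $H$ has the same derived group as $\mathrm{GL}_2\times\mathrm{GL}_2$, the cuspidal representation $\tau$ occurs in the restriction of a cuspidal representation $\pi_1\otimes\pi_2$ [LS, Theorem 1.1.1]. The map dual to the inclusion is the tensor product $\mathrm{GL}_2(\mathbb C)\times\mathrm{GL}_2(\mathbb C)\to\mathrm{GSO}_4(\mathbb C)$. Hence $\Pi=\pi_1\boxtimes\pi_2$. This proves case 2 and completes the proof of the theorem. ∎
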